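\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Remarks}[equation]{Remarks}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\tF}{\widetilde F}
\newcommand{\tK}{\widetilde K}
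\newcommand{\tnu}{\tilde\nu}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Symplectic varieties which are not cluster varieties]
{Symplectic log Calabi--Yau varieties and Coulomb branches which are
not cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a holomorphic symplectic log Calabi--Yau variety with maximal
boundary. In dimension two it is always a cluster variety. We show that
this fails in every even dimension at least four, even for simply
connected varieties which are affine up to codimension two: we give an
explicit fourfold of this kind which is not stably rational. We also
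show that the cluster structure expected on $K$-theoretic Coulomb
branches does not exist in general for matter of noncotangent type. For
large classes of theories there are no rational coordinates in which the
Poisson bracket is log-canonical, or even polynomial.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an obstruction to the existence of cluster
coordinates, and applies it to two questions. One of them comes from
gauge theory, but no physics is used. All varieties are over $\CC$.

\subsection{Background}

Gross, Hacking and Keel \cite{GHK} showed that cluster varieties are,
up to codimension two, interiors of blowups of toric varieties along
centers in the toric boundary. Such a description is called a
\emph{toric model}. It provides an open algebraic torus. From this point
of view, developed further in \cite{HK}, a symplectic cluster variety is
a log Calabi--Yau variety with maximal boundary which has both a
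logarithmic symplectic form and a toric model.

For surfaces the toric model comes for free \cite{GHK1}. For threefolds
maximal boundary does not even imply rationality, as Kaloghiros
\cite{Ka} showed. But a threefold has no symplectic form, and the
following question remains.
\begin{itemize}
\item[(A)] Is a log Calabi--Yau variety with maximal boundary and a
logarithmic symplectic form a cluster variety? Is it at least rational?
\end{itemize}
We do not know a place where a positive answer is stated as a
conjecture. One should assume simple connectivity, since otherwise there
are easy counterexamples: take the smooth locus of the quotient of a
symplectic torus by a finite group for which Noether's problem fails
\cite{Sa}.

The second question concerns Coulomb branches. Let $G$ be a reductive
group with maximal torus $T$ and Weyl group $W$, and let $\bM$ be a
symplectic representation. The work of Gaiotto, Moore and Neitzke
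\cite{GMN} suggests that the $K$-theoretic Coulomb branch of $(G,\bM)$
is a cluster variety. When $\bM=\bN\oplus\bN^*$ is of \emph{cotangent
type}, the Coulomb branch was defined in \cite{BFN}, and this
expectation is known as Gaiotto's conjecture. See \cite{CW} for the pure
$\GL_n$ theory and \cite{SS} for quiver gauge theories. Coulomb branches
of noncotangent type were defined later in \cite{BDFRT,Te}, the
$K$-theoretic ones by Teleman \cite{Te}.
\begin{itemize}
\item[(B)] Does every $K$-theoretic Coulomb branch, of cotangent type or
not, have a log-canonical system of rational coordinates?
\end{itemize}
A single seed of a compatible cluster structure would be such a system.

\subsection{Results}

The answer to both questions is negative.

For (A), consider the fourfold $Z\subset\BA^6$ given by
\begin{equation}\label{eq:Z}
 y_1^2-(u_1^2-4)x_1^2\;=\;u_1^2-u_2^2\;=\;y_2^2-(u_2^2-4)x_2^2 .
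\end{equation}
We find an explicit open subset $U\subset Z$ which is smooth, simply
connected, and affine up to codimension two. It is log Calabi--Yau with
maximal boundary in the sense of \cite{GHK}, and it has a logarithmic
symplectic form. It is unirational, but \emph{not stably rational}
(Theorem~\ref{thm:U}). Taking products, we get examples in all even
dimensions at least four (Corollary~\ref{cor:all}).

For (B), let $G$ be semisimple of rank at least two with $-1\in W$. Call
a primitive weight $\chi$ \emph{odd} if the total multiplicity of
$\chi,3\chi,5\chi,\dots$ in $\bM$ is odd. There are no odd weights in the
cotangent case. Suppose that $\bM$ has three odd regular dominant
weights which are congruent modulo $2$. Then the function field of the
$K$-theoretic Coulomb branch is not the fraction field of \emph{any}
polynomial Poisson algebra (Theorem~\ref{thm:C}). In particular there
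are no log-canonical coordinates. Every such $G$ which has a symplectic
irreducible representation has infinitely many such $\bM$
(Proposition~\ref{prop:exist}).

\begin{Remarks}
Let us say what is not proved.

(1) We do not decide Gaiotto's conjecture for cotangent type. Our
representations are large, and we make no claim about asymptotically
free theories. Among simple groups with a symplectic irreducible
representation, the assumption $-1\in W$ excludes the types $A_{4k+1}$,
$k\ge1$.

(2) We follow the definitions of \cite{GHK}, where a minimal model is a
dlt pair. We do not claim that $U$ has a smooth projective
compactification with normal crossing anticanonical boundary, which is
the stricter requirement made in \cite{HK}.
\end{Remarks}

\subsection{Method}

We view both kinds of spaces as families of tori over $T/W$ which
degenerate along finitely many walls, and study them at the generic
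points of the walls. This is the strategy of \cite[\S5]{BFN}, and we use
the $K$-theoretic form of the abelian formulas in \cite[\S4]{BFN}. The
description of the noncotangent case by Weyl descent is Teleman's
\cite{Te}.

Over an odd wall, the element $-1\in W$ reverses a chain of components
of the fiber and fixes none of them. Therefore a quaternion algebra on
the base may ramify along such a wall and still become unramified on the
total space. This is the mechanism of Artin and Mumford \cite{AM}, which
we use in the valuative form of Colliot-Th\'el\`ene and Ojanguren
\cite{CTO}. For (A) we obtain a class which is unramified everywhere.
For (B) the class may ramify over the intersections of walls. There we
use a bound on log discrepancies (Lemma~\ref{lem:disc}), which shows that
cluster coordinates cannot see these intersections.

\subsection{The organization of the paper}

In \S\ref{sec:tw} we introduce twisted tori over $T/W$, prove the bound
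on log discrepancies, and list the facts on Brauer groups that we need.
Question (B) is treated in \S\ref{sec:C} and question (A) in
\S\ref{sec:U}. These two sections are independent of each other.

\subsection*{Notation}

\begin{enumerate}
\item $T$ is a torus of rank $\ell$ with cocharacter lattice $\Lambda$
and character lattice $\Lambda^*$. For $\mu\in\Lambda^*$, the
corresponding function on $T$ is $X^\mu$. For a primitive
$\chi\in\Lambda^*$ we put $D_\chi=\{X^\chi=1\}$, a prime divisor.
\item Valuations are discrete, trivial on $\CC$, and have value group
$\ZZ$. A valuation is \emph{divisorial} if it is the order of vanishing
along a prime divisor on some normal model.
\item $(f,g)$ is the class of a quaternion algebra in the Brauer group,
which is written additively.
\end{enumerate}

\section{Twisted tori and log discrepancies}\label{sec:tw}

In this section $W\subset\GL(\Lambda)$ is any finite group containing
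$\iota=-1$.

\subsection{Twisted actions}\label{subsec:tw}

Let $\tK=\CC(T)$. Let $\tF$ be the fraction field of the group algebra
$\tK[\Lambda]$, whose standard basis we denote by $Y^\la$.

\begin{Definition}
A \emph{twisted action} is an action of $W$ on $\tF$ which extends the
usual action on $\tK$ and has the form
\[
 w(Y^\la)=c_w(w\la)\,Y^{w\la},\qquad
 c_w\in\Hom(\Lambda,\tK^\times)=\Lambda^*\otimes\tK^\times .
\]
\end{Definition}

Thus twisted actions correspond to $1$-cocycles $w\mapsto c_w$. We fix
one, and put
\[
 F=\tF^W,\qquad F'=\tF^\iota,\qquad K=\tK^W,\qquad K'=\tK^\iota,\qquad
 P_\la=Y^\la\,\iota(Y^\la)\in K'^\times .
\]
Note that $P_{\la+\la'}=P_\la P_{\la'}$. Choose dual bases of
$\Lambda^*$ and $\Lambda$, and let $X_j$, $Y_j$ be the corresponding
elements of $\tF$. The form
\begin{equation}\label{eq:Omega}
 \Omega=\bigwedge_{j=1}^\ell\,\dlog X_j\wedge\dlog Y_j
\end{equation}
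is $W$-invariant, because $dc_w(\la)$ is a combination of the $dX_j$.
Hence it is a volume form on $F$.

For $\mu\in\Lambda^*$ and $\la\in\Lambda$ put
\[
 \theta_\mu=\dlog X^\mu,\qquad
 \eta_\la=\frac1{|W|}\sum_{v\in W}\dlog v^{-1}(Y^{v\la}),
\]
and extend these definitions $\CC$-linearly. We have
$w\theta_\mu=\theta_{w\mu}$ and $w\eta_\la=\eta_{w\la}$. Moreover
$\eta_\la\equiv\dlog Y^\la$ modulo the $dX_j$. Therefore
\begin{equation}\label{eq:Omega2}
 \Omega=\bigwedge_{j=1}^\ell\theta_{\mu_j}\wedge\eta_{\la_j}
\end{equation}
for any dual bases $(\mu_j)$, $(\la_j)$ of $\Lambda^*\otimes\CC$ and
$\Lambda\otimes\CC$.

\subsection{Log discrepancies}

Let $\nu$ be a divisorial valuation of a function field, with valuation
ring $\cO$ and uniformizer $t$. Let $L=\Omega^1_\cO+\cO\,\dlog t$ be the
lattice of logarithmic $1$-forms. For a $k$-form $\gamma\ne0$, let
$\nu(\gamma)$ be the largest $m$ such that $\gamma\in t^m\bigwedge^kL$.
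We have
\[
 \nu(\dlog f)\ge0,\qquad \nu(df)\ge\nu(f),\qquad
 \nu(\gamma\wedge\gamma')\ge\nu(\gamma)+\nu(\gamma').
\]
If $\tnu$ extends $\nu$ to a finite extension with ramification index
$e$, then $L$ generates the corresponding lattice upstairs, so
$\tnu(\gamma)=e\,\nu(\gamma)$.

For a divisorial valuation $\nu$ of $F$ we define the \emph{log
discrepancy} by $a(\nu)=\nu(\Omega)$. It is $1$ plus the usual order of
vanishing of $\Omega$. By \eqref{eq:Omega},
\begin{equation}\label{eq:lc}
 a(\nu)\ge0\quad\text{for all $\nu$.}
\end{equation}

\begin{Lemma}\label{lem:disc}
Let $\nu$ be a divisorial valuation of $F$, and $\tnu$ an extension to
$\tF$. Suppose that $\tnu$ has a center $C$ on $T$, of codimension $c$.
Then $a(\nu)\ge c$.
\end{Lemma}

\begin{proof}
The inertia group of $\tnu$ is cyclic. Let $w$ be a generator. Its order
is the ramification index $e$. The extension $\tF/\tF^w$ is totally
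ramified of degree $e$, so $\tnu$ takes values in $e\ZZ$ on
$w$-invariant functions and forms. Since $w$ acts trivially on the
residue field, we have $C\subset T^w$. Let $k$ be the codimension of
$T^w$.

Choose a basis $(\mu_j)$ of eigenvectors of $w$ such that the
eigenvalues of $\mu_1,\dots,\mu_k$ are different from $1$, and
$\mu_{k+1},\dots,\mu_\ell$ is a basis of the lattice $(\Lambda^*)^w$.
Let $(\la_j)$ be the dual basis.

Let $j\le k$. Then $\mu_j$ lies in the image of $1-w$, so
$\theta_{\mu_j}$ is a linear combination of forms
$\dlog(X^\mu/wX^\mu)$. As $X^\mu/wX^\mu$ has residue $1$, we get
$\tnu(\theta_{\mu_j})>0$. The form $\theta_{\mu_j}\wedge\eta_{\la_j}$ is
$w$-invariant and has positive order. Hence its order is at least $e$.

Let $T'$ be the quotient of $T$ with character lattice $(\Lambda^*)^w$.
The map $T^w\to T'$ is finite, so the image of $C$ has codimension $c-k$
in $T'$. Let $f_1,\dots,f_{c-k}$ be regular parameters at the generic
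point of this image. They are $w$-invariant, so $\tnu(f_i)\ge e$. The
volume form $\bigwedge_{j>k}\theta_{\mu_j}$ of $T'$ is the product of
$df_1\wedge\dots\wedge df_{c-k}$ and a regular form. Hence its order is
at least $e(c-k)$.

The remaining factors $\eta_{\la_j}$ in \eqref{eq:Omega2} have
nonnegative order. We conclude that
$e\,a(\nu)=\tnu(\Omega)\ge ek+e(c-k)=ec$.
\end{proof}

\subsection{Brauer groups}

We use the following standard facts, for which see \cite{GS,CTS}. All
fields contain $\CC$, so $(f,f)=(f,-1)=0$.
\begin{itemize}
\item[(B1)] The residue of $(f,g)$ at $\nu$ is the class of
$f^{\nu(g)}/g^{\nu(f)}$ in the multiplicative group of the residue field
modulo squares. The residue of a class depends only on its image over
the completion. A class with trivial residue is called
\emph{unramified} at $\nu$, and it stays unramified at every extension
of $\nu$. If a class over a finite extension is unramified at all
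valuations over $\nu$, then its corestriction is unramified at $\nu$.
\item[(B2)] If $f$ is not a square in a field $k$, then $(f,g)=0$ if and
only if $g$ is a norm from $k(\sqrt f)$.
\item[(B3)] Let $k'$ be the function field of a product of conics
$y_j^2-f_jx_j^2=g_j$ over $k$. The kernel of $\Br(k)\to\Br(k')$ is
generated by the classes $(f_j,g_j)$. (This is Witt's theorem, applied
to one conic at a time.)
\item[(B4)] A class in $\Br(\CC(z_1,\dots,z_n))$ which is unramified
along all prime divisors of $\BA^n$ is zero. Over a stably rational
field, a class which is unramified at all valuations is zero.
\end{itemize}

\section{Coulomb branches of noncotangent type}\label{sec:C}

Let $G$ be a semisimple group of rank $\ell\ge2$ with maximal torus $T$.
We assume that its Weyl group $W$ contains $\iota=-1$. Let $\bM$ be a
symplectic representation of $G$, and $\bM(\psi)$ its weight space of
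weight $\psi$.

\subsection{Abelianization}

Choose a decomposition $\bM=\bN\oplus\bN^*$ as a representation of $T$.
Below, $\psi$ runs over the nonzero weights of $\bN$, counted with
multiplicity. The $K$-theoretic Coulomb branch algebra of $(T,\bN)$ is
the subalgebra of $\CC[T][\Lambda]$ with $\CC[T]$-basis
\[
 r^\la=Y^\la\prod_\psi(1-X^{-\psi})^{\max(-\langle\psi,\la\rangle,0)},
 \qquad\la\in\Lambda .
\]
This is \cite[\S4(vi)]{BFN}, with Euler classes taken in $K$-theory.

Let $T^\circ\subset T$ be the complement of the divisors $X^\gamma=1$,
where $\gamma$ runs over the roots. Put
$\cA^\circ=\bigoplus_\la\CC[T^\circ]\,r^\la$.

\begin{Definition}\label{def:descent}
A \emph{descent datum} for $(G,\bM)$ is a twisted action such that
$w(r^\la)\in\CC[T^\circ]^\times\, r^{w\la}$ for all $w$ and $\la$. A
Poisson bracket on $F$ is \emph{admissible} if its extension to $\tF$
satisfies
\[
 \{X^\mu,X^{\mu'}\}=0,\qquad
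 \{Y^\la,X^\mu\}=\langle\mu,\la\rangle\,Y^\la X^\mu .
\]
\end{Definition}

Over $T^\circ/W$, the $K$-theoretic Coulomb branch of \cite{Te} is
$\Spec(\cA^\circ)^W$ for a descent datum, which is constructed there when
certain topological obstructions vanish. So its function field is $F$.
Our results hold for \emph{every} descent datum and every admissible
bracket. Thus they depend neither on the choices made in that
construction, nor on the way the space is extended across the root
divisors.

Let us express Definition~\ref{def:descent} in terms of divisors on
$T^\circ$. Put
\[
 \Xi=\sum_\psi\psi\otimes\dv(1-X^\psi)\in\Lambda^*\otimes\Div(T^\circ),
 \qquad
 \Theta(\la)=\sum_\psi|\langle\psi,\la\rangle|\,\dv(1-X^\psi).
\]
Then $2\dv(r^\la/Y^\la)=\Theta(\la)-\Xi(\la)$. Since $\Theta$ depends
only on $\bM$, we have $w\Theta(\la)=\Theta(w\la)$. Therefore a twisted
action is a descent datum if and only if
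\begin{equation}\label{eq:descent}
 2\dv c_w=w\Xi-\Xi\qquad\text{for all $w\in W$.}
\end{equation}
We have $\iota\Xi=-\Xi$ and $P_\la=c_\iota(-\la)$. Hence for a descent
datum
\begin{equation}\label{eq:divP}
 \dv P_\la=\Xi(\la)\quad\text{on $T^\circ$.}
\end{equation}

\subsection{Odd weights}

A weight is \emph{regular} if its stabilizer in $W$ is trivial. A
regular weight is not proportional to a root $\gamma$, since $\gamma$ is
fixed by $-s_\gamma\ne1$. Hence $D_\chi$ meets $T^\circ$ if $\chi$ is
primitive and regular.

\begin{Definition}
A primitive weight $\chi$ is \emph{odd} if
$\sum_{k\ge0}\dim\bM((2k+1)\chi)$ is odd.
\end{Definition}

The function $1-X^\psi$ has a simple zero along $D_\chi$ if $\psi$ is a
nonzero multiple of $\chi$, and has order zero there otherwise. So
\eqref{eq:divP} gives
\begin{equation}\label{eq:parity}
 \ord_{D_\chi}P_\la\equiv\langle\chi,\la\rangle\pmod2
 \qquad\text{if $\chi$ is odd and regular.}
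\end{equation}

\begin{Theorem}\label{thm:C}
Suppose that $\bM$ has three distinct odd regular dominant weights
$\chi_1,\chi_2,\chi_3$ which are congruent modulo $2\Lambda^*$. Fix any
descent datum.
\begin{enumerate}
\item There are no $z_1,\dots,z_{2\ell}$ with
$F=\CC(z_1,\dots,z_{2\ell})$ such that $\Omega$ vanishes along no divisor
of $\BA^{2\ell}$.
\item For an admissible bracket, there are no $z_1,\dots,z_{2\ell}$
generating $F$ such that all $\{z_i,z_j\}$ are polynomials in the $z$'s.
In particular $F$ has no log-canonical coordinates.
\item If $\Omega$ is regular on the smooth locus of a variety with
function field $F$, then this variety contains no open algebraic torus.
\end{enumerate}
\end{Theorem}

The hypothesis holds, for instance, as soon as there are at least
$2^{\ell+1}$ odd regular dominant weights.

\subsection{The obstruction}

We keep the assumptions of Theorem~\ref{thm:C}. Write $D_i=D_{\chi_i}$
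and $\tK=K'(\sqrt\delta)$. Since $\chi_1\equiv\chi_2$ modulo $2$,
\[
 \phi=(X^{\chi_1/2}-X^{-\chi_1/2})(X^{\chi_2/2}-X^{-\chi_2/2})
\]
is a regular function on $T$. It is $\iota$-invariant and has divisor
$D_1+D_2$. We define
\[
 \alpha=\cor_{F'/F}\,(\delta,\phi)\in\Br(F).
\]

\begin{Lemma}\label{lem:nonzero}
The class $\alpha$ is not zero.
\end{Lemma}

\begin{proof}
The extension $F'/F$ is Galois with group $W/\{\pm1\}$, and this group
preserves $\delta$ modulo squares. So the restriction of $\alpha$ to $F'$
is $(\delta,\Phi)$, where $\Phi=\prod_{w\in W/\{\pm1\}}w\phi$. The
$\chi_i$ are regular, dominant and distinct. Hence
\[
 \ord_{D_1}\Phi=1,\qquad\ord_{D_3}\Phi=0 .
\]

Write $Y_j=y_j+\sqrt\delta\,x_j$ with $x_j,y_j\in F'$. We see that $F'$
is the function field over $K'$ of the product of the conics
$y_j^2-\delta x_j^2=Y_j\,\iota(Y_j)$. Suppose that $\alpha=0$. By (B3),
$(\delta,\Phi P_\la)=0$ in $\Br(K')$ for some $\la$. By (B2),
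$\Phi P_\la=f\cdot\iota f$ with $f\in\tK$. Since $\iota D_i=D_i$, this
function has even order along $D_1$ and $D_3$. By \eqref{eq:parity},
$\langle\chi_1,\la\rangle$ is odd and $\langle\chi_3,\la\rangle$ is even.
This contradicts $\chi_1\equiv\chi_3$.
\end{proof}

\begin{Lemma}\label{lem:unram}
The class $\alpha$ is unramified at every divisorial valuation $\nu$ of
$F$ with $a(\nu)\le1$.
\end{Lemma}

\begin{proof}
Let $\nu'$ be a valuation of $F'$ over $\nu$, and $\tnu$ a valuation of
$\tF$ over $\nu'$. By (B1) it suffices to show that $(\delta,\phi)$ is
unramified at $\nu'$. If $\iota\tnu\ne\tnu$, then $\delta$ is a square in
the completion at $\nu'$, and we are done.

Suppose that $\iota\tnu=\tnu$. Then $\tnu(X^\mu)=\tnu(X^{-\mu})$, so
$\tnu(X^\mu)=0$ for all $\mu$. Hence $\tnu$ has a center $C$ on $T$. By
Lemma~\ref{lem:disc}, $C$ is $T$ or a divisor. As $\ell\ge2$ and
$T^\iota$ is finite, $\iota$ acts nontrivially on $C$. Therefore $\iota$
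is not in the inertia group, and $\tF/F'$ is unramified at $\tnu$. Thus
$\nu'(\delta)$ is even and $\nu'(\phi)=\tnu(\phi)$. It remains to show
that $\tnu(\phi)$ is even.

It is zero unless $C=D_i$ with $i=1$ or $2$. In that case $\tnu$
restricts to $m\ord_{D_i}$ on $\tK$, where $m=\tnu(\phi)$. Choose $\la$
with $\langle\chi_i,\la\rangle=1$. Then
\[
 m\,\ord_{D_i}P_\la=\tnu\bigl(Y^\la\,\iota(Y^\la)\bigr)=2\tnu(Y^\la),
\]
and $\ord_{D_i}P_\la$ is odd by \eqref{eq:parity}. So $m$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) If such coordinates existed, every prime divisor of $\BA^{2\ell}$
would have log discrepancy at most $1$. Lemma~\ref{lem:unram} and (B4)
would give $\alpha=0$, contrary to Lemma~\ref{lem:nonzero}.

(2) In the coordinates $\log X_j$, $\log Y_j$, the Pfaffian of an
admissible bracket is $\pm1$, whatever the brackets $\{Y_i,Y_j\}$ are.
Hence
\[
 \Omega=\pm\frac{dz_1\wedge\dots\wedge dz_{2\ell}}
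 {\operatorname{Pf}(\{z_i,z_j\})}.
\]
If the denominator is a polynomial, this contradicts (1).

(3) On an open torus with coordinates $z_i$ we would have
$\Omega=f\bigwedge_i\dlog z_i$ for a Laurent polynomial $f$. Applying
\eqref{eq:lc} to the divisors $z_i=0$ and $z_i=\infty$, we find that $f$
is constant. This again contradicts (1).
\end{proof}

\subsection{Examples}

We check that the theorem is not vacuous.

\begin{Lemma}\label{lem:exist}
Suppose that the nonzero weights of odd multiplicity in $\bM$ form the
$W$-orbits of distinct primitive regular dominant weights
$\chi_1,\dots,\chi_{2k}$, all congruent modulo $2\Lambda^*$. Then
$(G,\bM)$ has a descent datum.
\end{Lemma}

\begin{proof}
We write $\Lambda^*\otimes\tK^\times$ additively. The element
\[
 g=\chi_1\otimes\prod_{i=1}^{2k}(X^{\chi_i/2}-X^{-\chi_i/2})
\]
satisfies $\iota g=-g$. So $\sigma g$ is defined for $\sigma$ in
$\ZZ[W]/(1+\iota)$, which is a free abelian group. Take for $\sigma$ the
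sum of a set of representatives of $W/\{\pm1\}$. Then $w\sigma-\sigma$
is divisible by $2$, and $w\mapsto\frac12(w\sigma-\sigma)$ is a cocycle.

By assumption $\dv(\sigma g)\equiv\Xi$ modulo $2$. Every divisor on
$T^\circ$ is principal, so $\Xi=\dv(\sigma g+2h)$ for some
$h\in\Lambda^*\otimes\tK^\times$. The cocycle
$c_w=\frac12(w\sigma-\sigma)g+wh-h$ satisfies \eqref{eq:descent}.
\end{proof}

\begin{Proposition}\label{prop:exist}
Suppose that $G$ has a symplectic irreducible representation. Then there
are infinitely many $\bM$, with pairwise different sets of odd weights,
which have a descent datum and satisfy the hypothesis of
Theorem~\ref{thm:C}.
\end{Proposition}

\begin{proof}
As $-1\in W$, the irreducible representation $V_\mu$ is self-dual. It is
symplectic if and only if $\langle\mu,2\rho^\vee\rangle$ is odd, where
$2\rho^\vee$ is the sum of the positive coroots. Fix a class in
$\Lambda^*/2\Lambda^*$ on which $2\rho^\vee$ is odd. Since $\ell\ge2$,
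the primitive vectors in this class have dense directions. So infinitely
many of them are regular and dominant. Choose any four,
$\chi_1,\dots,\chi_4$.

The sum $\sum_i\sum_{w\in W}X^{w\chi_i}$ is an integral combination of
characters of representations $V_\mu$, with each $\mu$ congruent to some
$\chi_i$ modulo the root lattice. All these $V_\mu$ are symplectic. Let
$\bM$ be the sum of those which have odd coefficient. Its weights of odd
multiplicity are exactly the $w\chi_i$. Hence the $\chi_i$ are odd, and
Lemma~\ref{lem:exist} applies.
\end{proof}

\begin{Example}
Let $G=\SL_2\times\SL_2$ and $\bM=\CC^2\boxtimes(S^8\CC^2\oplus\CC)$. The
weights of odd multiplicity are the orbits of $(1,2)$, $(1,4)$, $(1,6)$
and $(1,8)$. So both Lemma~\ref{lem:exist} and Theorem~\ref{thm:C}
apply.
\end{Example}

\section{An irrational symplectic fourfold}\label{sec:U}

We recall the definitions from \cite[\S1]{GHK}. A smooth variety $U$
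with a nowhere vanishing volume form $\Omega$ is \emph{log Calabi--Yau}
if, for a normal crossing compactification $(V,D)$ and all $m\ge1$, the
space $H^0(V,m(K_V+D))$ is spanned by $\Omega^{\otimes m}$. A
\emph{minimal model} is a projective dlt pair $(V,D)$ with $K_V+D\sim0$
such that $U\subset V\setminus D$ has complement of codimension at least
two. One says that $U$ has \emph{maximal boundary} if it has a minimal
model with a zero-dimensional log canonical center.

\subsection{Definition}

Put $d_j=u_j^2-4$ and $P=u_1^2-u_2^2$. The variety $Z$ of \eqref{eq:Z}
is the fiber product of the two conic bundles $y_j^2-d_jx_j^2=P$ over
the plane $B=\Spec\CC[u_1,u_2]$. The projection $\pi\colon Z\to B$ is
flat with geometrically integral generic fiber, and it is smooth outside
a subset of codimension two. Hence $Z$ is a normal irreducible complete
intersection.

Let $B^\bullet$ be the complement in $B$ of the five points $(0,0)$,
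$(\pm2,\pm2)$. For $\ve=\pm1$ put
\[
 A_\ve=\{u_1=\ve u_2,\ \ y_1x_2=\ve\,x_1y_2\}\subset Z .
\]
We define
\[
 U=\pi^{-1}(B^\bullet)\setminus(A_+\cup A_-),\qquad
 \omega=\frac1P\sum_{j=1}^2du_j\wedge(y_j\,dx_j-x_j\,dy_j).
\]

\begin{Theorem}\label{thm:U}
\begin{enumerate}
\item $U$ is smooth, and $\omega$ is a symplectic form on $U$ with
logarithmic poles on any normal crossing compactification.
\item $U$ is simply connected.
\item $U$ is log Calabi--Yau with maximal boundary. It is the complement
of a subset of codimension at least two in a normal affine variety.
\item $U$ is unirational, but not stably rational. In particular it has
no toric model.
\end{enumerate}
\end{Theorem}

The four assertions are proved in the next four subsections.

We first put $Z$ in the setting of \S\ref{sec:tw}. Take $\ell=2$ and
$W=\{\pm1\}^2$, and put $u_j=X_j+X_j^{-1}$. Let the $j$th generator of
$W$ act by
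\[
 X_j\mapsto X_j^{-1},\qquad Y_j\mapsto Y_j':=P/Y_j,
\]
fixing the other two variables. Put $\delta_j=X_j-X_j^{-1}$, so that
$\delta_j^2=d_j$. Define $x_j$, $y_j$ by
\[
 Y_j=y_j+\delta_jx_j,\qquad Y_j'=y_j-\delta_jx_j .
\]
They are $W$-invariant and satisfy \eqref{eq:Z}. The field $\tF$ has
degree at most $4$ over the field generated by the $u_j$, $x_j$, $y_j$.
Hence $F=\CC(Z)$ and $K=\CC(u_1,u_2)$. In particular $U$ is unirational.

\subsection{Symplectic form}

We have $\dlog X_j=du_j/\delta_j$, and
\[
 \tfrac12\dlog(Y_j/Y_j')=\bigl(y_j\,d(\delta_jx_j)-\delta_jx_j\,dy_j\bigr)/P .
\]
Since $du_j\wedge d\delta_j=0$, we get
\begin{equation}\label{eq:omega}
 \omega=\frac12\sum_j\dlog X_j\wedge\dlog(Y_j/Y_j').
\end{equation}
So $\omega$ is closed, and $\nu(\omega)\ge0$ for every divisorial
valuation $\nu$. The latter means that $\omega$ has logarithmic poles.
Along the fibers of $\pi$ we have $\dlog Y_j=\delta_j\,dx_j/y_j$.
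Therefore
\begin{equation}\label{eq:vol}
 \tfrac12\,\omega^2=\Omega
 =\frac{du_1\wedge dx_1\wedge du_2\wedge dx_2}{y_1y_2}.
\end{equation}
This form generates the canonical sheaf of the complete intersection
$Z$. So it remains to show that $U$ is smooth and that $\omega$ is
regular on it.

Where $P\ne0$, the map $\pi$ is smooth and $\omega$ is regular. Consider
a point of $U$ with $u_1=\ve u_2$. Here $u_j\ne0,\pm2$, so $T\to B$ is
\'etale, and we may work at a point of $T$ with $X_1=\ve X_2$ and
$X_2^4\ne1$. At our point $Y_1Y_1'=Y_2Y_2'=0$, while
\[
 Y_1Y_2'-Y_1'Y_2=-2\delta_2\,(y_1x_2-\ve\,x_1y_2)\ne0 .
\]
After applying $\iota$ if necessary, we may assume that $Y_1$ and $Y_2'$
are units. Then $X_1,X_2,Y_1,Y_2'$ are local coordinates, and $\pi$ is
smooth. By \eqref{eq:omega},
\[
 \omega=\dlog X_1\wedge\dlog Y_1-\dlog X_2\wedge\dlog Y_2'
 -\tfrac12\dlog(X_1/X_2)\wedge\dlog P .
\]
Now $P=(X_1^2-X_2^2)(1-X_1^{-2}X_2^{-2})$ is the product of
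$X_1/X_2-\ve$ and a unit. So the last term is regular.

This proves (1). We have also seen that $\pi\colon U\to B^\bullet$ is
smooth, and it is clearly surjective.

\subsection{Fundamental group}

We use Nori's lemma \cite[Lemma~1.5]{No}: for a smooth surjective
morphism of smooth connected varieties with connected general fiber, the
fundamental groups of the general fiber, the total space and the base
form an exact sequence. The base $B^\bullet$ is simply connected. Hence
$\pi_1(U)$ is generated by loops $e_1$, $e_2$ in the two conics of a
general fiber. Parallel transport preserves each of them up to sign.

Restrict $\pi$ to a small disc in the line $u_2=0$ around $u_1=2$. There
$P$ has a square root, and $t=d_1$ is a coordinate. The preimage of the
disc is therefore
\[
 \{y^2-tx^2=1,\ |t|<\epsilon\}\times\CC^\times ,
\]
and $e_1$ lies in the first factor. Rescaling $t$ and $x$ by positive
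functions of $|t|$, we see that this factor is homeomorphic to the whole
surface $y^2-tx^2=1$. That surface is smooth, and it contains $\BA^2$ as
a dense open subset via $y=1+qx^2$, $t=2q+q^2x^2$. So it is simply
connected, and $e_1$ is trivial in $\pi_1(U)$. The same argument applies
to $e_2$. This proves (2).

\subsection{Minimal model}

Let $(V_0,D_0)$ be a simple normal crossing compactification of $U$.

\begin{Lemma}\label{lem:CY}
The space $H^0(V_0,m(K_{V_0}+D_0))$ is spanned by $\Omega^{\otimes m}$
for every $m\ge1$.
\end{Lemma}

\begin{proof}
It contains $\Omega^{\otimes m}$ by \eqref{eq:lc}. Any element is
$f\,\Omega^{\otimes m}$ with $f\in\cO(U)$, and it has logarithmic poles
at every divisorial valuation of $F$, hence of $\tF$. Along each of the
divisors $X_j=0,\infty$ and $Y_j=0,\infty$ we have $\tnu(\Omega)=0$. So
$f$ has no pole along any of them.

The generic fiber of $\pi$ becomes $\Spec\tK[Y_1^{\pm1},Y_2^{\pm1}]$ over
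$\tK$. Thus $f$ is a Laurent polynomial in the $Y_j$ without poles, and
$f\in\tK\cap F=K$. As $U\to B^\bullet$ is faithfully flat, $f$ is a
polynomial in $u_1,u_2$. Having no poles along $X_j=0,\infty$, it is
constant.
\end{proof}

The projection $(u,x)\colon Z\to\BA^4$ is finite. Let $\overline Z$ be
the normalization of $\PP^4$ in $F$. Let $H=\overline Z\setminus Z$ be
the reduced boundary, and $H'$ the pullback of the hyperplane at
infinity. The divisor $H'$ is ample with support $H$.

\begin{Lemma}\label{lem:Fano}
The divisor of $\Omega$ on $\overline Z$ is $-H$. For small rational
$\epsilon>0$, the pair $(\overline Z,H-\epsilon H')$ is klt and log Fano.
\end{Lemma}

\begin{proof}
Let $\nu$ be a component of $H$, with ramification index $e$ over
$\PP^4$. The polynomial $y_j^2=d_jx_j^2+P$ has degree $4$, so
$\nu(y_j)=-2e$. The numerator of \eqref{eq:vol} has logarithmic order
$-4e$. Hence $a(\nu)=0$, which is the first assertion.

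It follows that $-(K_{\overline Z}+H-\epsilon H')\sim_\QQ\epsilon H'$,
and that the log discrepancy of the pair at a valuation $\nu$ is
$a(\nu)+\epsilon\nu(H')$. In view of \eqref{eq:lc}, we must show that
$a(\nu)>0$ when $\nu$ is centered on $Z$. In this case an extension
$\tnu$ is centered on $T$, as $T\to B$ is finite. If its center is not
$T$, we use Lemma~\ref{lem:disc}. Otherwise the center of $\nu$ meets the
generic fiber of $\pi$, where $Z$ is smooth and $\Omega$ is regular.
\end{proof}

We use three results of the minimal model program.
\begin{itemize}
\item Finitely many exceptional divisors of log discrepancy at most $1$
over a klt pair are exactly the exceptional divisors of some projective
birational morphism from a $\QQ$-factorial variety
\cite[Cor.~1.4.3]{BCHM}.
\item A $\QQ$-factorial variety of Fano type is a Mori dream space
\cite[Cor.~1.3.2]{BCHM}.
\item A log canonical pair has a crepant $\QQ$-factorial dlt
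modification which extracts only divisors of log discrepancy zero
\cite[Thm.~1.34]{Ko}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:U}(3)]
Let $V_1\to\overline Z$ extract those components of $D_0$ which have
$a=0$ and are exceptional over $\overline Z$. This is possible by
Lemma~\ref{lem:Fano}, and $V_1$ is $\QQ$-factorial of Fano type. The
morphism is small over the smooth variety $U$, hence an isomorphism over
it. The divisorial part of $V_1\setminus U$ is $D_1+A$, where
$\dv\Omega=-D_1$ and $A$ is the strict transform of $A_+\cup A_-$.

The ring $\cO(U)$ is a quotient of the section ring of $D_1+A$, so it is
finitely generated. As $U$ is quasi-affine, it is open in the normal
affine variety $\Spec\cO(U)$. The complement contains no divisor, since
both varieties have the same regular functions.

Let $f\in H^0(V_1,kA)$. Then $f$ is regular on $U$ and along every
component of $D_0$ with $a=0$. So $f\,\Omega^{\otimes m}$ lies in
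$H^0(V_0,m(K_{V_0}+D_0))$ for large $m$, and $f$ is constant by
Lemma~\ref{lem:CY}.

Run an $A$-minimal model program on the Mori dream space $V_1$. It ends
with a variety $V_2$ on which the transform of $A$ is semiample. This
transform is effective and its multiples have only constant sections, so
it is zero. All contracted and flipped curves lie in the transforms of
$A$, so $U$ is not affected. Let $D_2$ be the transform of $D_1$. Then
$\dv\Omega=-D_2$, the pair $(V_2,D_2)$ is log canonical by \eqref{eq:lc},
and $D_2$ is the divisorial part of $V_2\setminus U$. A dlt modification
$(V,D)$ of this pair is a minimal model of $U$.

It remains to find a zero-dimensional stratum. Put
\[
 z_1=\frac{u_2}{u_1},\quad z_2=\frac1{u_2},\quad z_3=\frac1{x_1},\quad
 z_4=\frac{u_1}{u_2x_2},\qquad p_j=\frac{y_j}{u_jx_j}.
\]
Then $F$ is the function field of the variety
\[
 p_1^2=1-4z_1^2z_2^2+(1-z_1^2)z_3^2,\qquad
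 p_2^2=1-4z_2^2+(1-z_1^2)z_4^2 .
\]
The $z_i$ are local coordinates at the smooth point $z=0$, $p_1=p_2=1$,
and $\Omega=\pm(p_1p_2)^{-1}\bigwedge_i\dlog z_i$. So all monomial
valuations at this point have $a=0$, and their vectors $(\nu(z_i))_i$
have dense directions in the positive orthant. On a dlt pair, every
divisorial valuation of log discrepancy zero is monomial at the generic
point of a stratum. The functions $\nu\mapsto\nu(z_i)$ are piecewise
linear on the cone of such valuations, whose dimension is the
codimension of the stratum. There are finitely many strata, so one of
them has codimension four.
\end{proof}

\subsection{Irrationality}

The field $F$ is the function field over $K$ of the product of two
conics, with classes
\[
 \beta_1=(d_1,P),\qquad\beta_2=(d_2,P).
\]
Put $f=u_1-2$, $g=u_2+2$, $h=u_1-u_2$. The lines $f=0$, $g=0$, $h=0$
form a triangle in $\PP^2\supset B$, with vertices $(2,2)$, $(-2,-2)$,
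$(2,-2)$. We consider
\[
 \alpha=(f/h,\,g/h)\in\Br(K).
\]
By (B1) we have the following residues, modulo squares.
\[
\begin{array}{c|cccc}
 & f=0 & g=0 & h=0 & u_1+u_2=0\\ \hline
 \alpha & d_2 & d_1 & d_1 & 1\\
 \beta_1 & d_2 & 1 & d_1 & d_1\\
 \beta_2 & 1 & d_1 & d_1 & d_1
\end{array}
\]
Each entry $d_j$ is a nonsquare on the line in question.

\begin{Lemma}\label{lem:U1}
The image of $\alpha$ in $\Br(F)$ is not zero.
\end{Lemma}

\begin{proof}
By (B3), the kernel of $\Br(K)\to\Br(F)$ is generated by $\beta_1$ and
$\beta_2$. Each of its elements ramifies along both of the lines
$u_1=\pm u_2$ or along neither. But $\alpha$ ramifies along exactly one
of them.
\end{proof}

\begin{Lemma}\label{lem:U2}
The image of $\alpha$ in $\Br(F)$ is unramified at every valuation
$\nu$.
\end{Lemma}

\begin{proof}
Let $s$ be the center of $\nu$ on $\PP^2$. Since $\beta_1$ and $\beta_2$
vanish over $F$, we are free to add them to $\alpha$.

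If $s$ is not contained in the triangle, then $f/h$ and $g/h$ are units
at $\nu$, and there is no residue. If $s$ is one of the three lines, the
table shows that $\alpha+\beta_1$ or $\alpha+\beta_2$ is unramified along
$s$, hence at $\nu$.

Let $s$ be a closed point of the triangle. We show that $\alpha$ vanishes
over the completion of $F$ at $\nu$. Every unit of $\cO_{\PP^2,s}$ is a
square in this completion, because its residue is a nonzero constant.
\begin{itemize}
\item If $s$ lies on only one of the lines, with local equation $t$, then
each of $f/h$ and $g/h$ is $1$ or $t$ modulo squares. So $\alpha=0$.
\item If $s=(2,2)$, then $g$ is a square. So
$\alpha=(fh,h)=(f,h)=\beta_1$.
\item If $s=(-2,-2)$, then $f$ is a square. So
$\alpha=(h,gh)=(g,h)=\beta_2$.
\item If $s=(2,-2)$, then $h$ is a square, so $\alpha=(f,g)$. Since
$P=h(f+g)$, we have $\beta_1+\beta_2=(fg,f+g)$. This equals $(f,g)$, by
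the Steinberg relation $\bigl(\frac f{f+g},\frac g{f+g}\bigr)=0$.
\qedhere
\end{itemize}
\end{proof}

By Lemmas~\ref{lem:U1}, \ref{lem:U2} and (B4), the field $F$ is not
stably rational. This completes the proof of Theorem~\ref{thm:U}.

\subsection{Higher dimensions}

\begin{Corollary}\label{cor:all}
For every $n\ge2$ there is a variety of dimension $2n$ with all the
properties listed in Theorem~\ref{thm:U}.
\end{Corollary}

\begin{proof}
Blow up one general point on each coordinate line of $\PP^2$, and let
$S$ be the complement of the strict transform of the three lines. This
strict transform is an ample anticanonical triangle. So $S$ is an affine
log Calabi--Yau surface with maximal boundary, and its volume form is a
logarithmic symplectic form. It contains $(\CC^\times)^2$ as a dense open
subset, and the meridians of the exceptional curves generate the
fundamental group of this torus. So $S$ is simply connected. The variety
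$U\times S^{n-2}$ is stably birational to $U$ and has the required
properties.
\end{proof}

\begin{Remark}
The bound $n\ge2$ is sharp. Every log Calabi--Yau surface with maximal
boundary has a toric model \cite[Prop.~1.3]{GHK1}.
\end{Remark}

\end{document}
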